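\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\CE}{\mathcal E}
\newcommand{\CC}{\mathcal C}
\newcommand{\Lz}{\mathsf L_0}
\newcommand{\Q}{\mathsf Q}
\newcommand{\GE}{\mathbf E}
\newcommand{\ee}{\mathbf e}
\newcommand{\yh}{y^{\rm hom}}
\newcommand{\lc}{\lambda_{\rm cl}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Rigorous asymptotic analysis of buckling of axially compressed cylindrical shells with restrained ends}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Working in 3-dimensional nonlinear elasticity, we determine the buckling load of an axially compressed circular cylindrical shell whose ends do not follow its Poisson expansion. For every value $\gamma$ of the mismatch the buckling load is $\rho(\gamma)$ times the classical one, where $\rho$ is given by a problem on the half-line. The homogeneous trivial branch treated by Grabovsky and Harutyunyan is the case $\gamma=0$, $\rho=1$. We prove that $0<\rho<1$ in all other cases. Thus, for ends of fixed size, the classical formula is correct if and only if the Poisson ratio vanishes. As $\gamma\to0$ we have $1-\rho\sim\frac32|\gamma|$ for clamped ends and $1-\rho\sim\frac12(3|\gamma|)^{2/3}$ for hinged ends. Below the buckling load we construct $H^1$-local minimizers of the energy. No trivial branch is assumed to exist.
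\end{abstract}

\section{Introduction}
The theory of buckling of slender bodies of Grabovsky and Truskinovsky \cite{GT} detects instability directly in the 3-dimensional energy. Grabovsky and Harutyunyan \cite{GH1,GH3} applied it to a circular cylindrical shell of radius 1 and thickness $h$ and justified the classical formula for the critical axial stress,
\begin{equation}\label{classical}
\lc(h)=\frac{Eh}{\sqrt{3(1-\nu^2)}},
\end{equation}
where $E$ is Young's modulus and $\nu$ is the Poisson ratio. Later work found the scaling of the buckling load under twisting loads \cite{GH4} and for convex cross-sections \cite{HR}. This theory requires a Lipschitz trivial branch $y$ with $|\nabla y-I|\le C\lambda$, uniformly in $h$, where $\lambda$ is the load. In the derivation of (\ref{classical}) the branch is homogeneous. To achieve this, the ends are either radially free \cite{GH3}, or are given exactly the radial displacement of the freely expanding cylinder \cite{GH1}.

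A shell attached to rigid plates behaves differently. Its ends keep their size, and the wall bends in a layer of width $\sqrt h$ before it buckles. Stein \cite{St}, Fischer \cite{Fi} and Almroth \cite{Al} computed this effect numerically from Donnell's shell equations and found buckling loads below (\ref{classical}); see also \cite{Ya}. The rigorous theory does not apply here, for two reasons. Rotations in the layer have order $\lambda/\sqrt h$. Moreover, stresses are expected to be singular where the end faces meet the free surface, so that a Lipschitz trivial branch cannot be taken for granted.

We remove the restriction on the radial boundary data. Theorem~\ref{th:main} gives a necessary and sufficient condition for stability of the unbuckled shell. It contains the formula for the buckling load of \cite{GH1} as the case of zero mismatch, where it also upgrades weak stability to local minimality in $H^1$. Theorem~\ref{th:rho} shows that every nonzero mismatch lowers the buckling load by a factor independent of $h$, and gives the sharp rate for small mismatch. The limit problem is the half-line version of the one solved numerically in the works above. To our knowledge, neither its derivation from 3-dimensional elasticity nor these properties have been proved before.

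Our method is to construct a Lipschitz approximate equilibrium and to show that the energy is uniformly convex with respect to small Lipschitz perturbations of it, in a ball much larger than its residual. Lipschitz truncation and geometric rigidity \cite{FJM} then yield an energy well among all $H^1$ deformations.

The plan of the paper is as follows. Section~\ref{sec:set} defines the buckling load and states the results. Section~\ref{sec:korn} contains the Korn-type inequalities. In Section~\ref{sec:triv} we construct the approximate trivial branch, leaving the corner layer to Appendix~\ref{app}. Section~\ref{sec:load} derives the buckling load, and Section~\ref{sec:rho} analyzes the factor $\rho$. In Section~\ref{sec:disc} we comment on the results and on what remains open.

\section{Buckling of a shell with restrained ends}\label{sec:set}
In cylindrical coordinates the shell is $\CC_h=[1-h/2,1+h/2]\times\mathbb T\times[0,L]$, with $L$ fixed. We put $s=(r-1)/h$ and $\av f=\int_{-1/2}^{1/2}f\,ds$. An integral without a domain means $h^{-1}\int_{\CC_h}dx$. The norms $\|\cdot\|=\|\cdot\|_2$, $\|\cdot\|_4$ and the measure $|Z|$ of a set are normalized in the same way. Components refer to the cylindrical frame, and $e(\phi)=\sym\nabla\phi$. The energy density $W$ has the following properties.
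\begin{itemize}
\item[(P1)] $W(RFR')=W(F)$ for $R,R'\in SO(3)$, $W(I)=0$, and $W$ is $C^4$ near $I$.
\item[(P2)] $W(F)\ge c\dist^2(F,SO(3))$.
\item[(P3)] $y\mapsto\int W(\nabla y)$ is weakly lower semicontinuous in $H^1$.
\item[(P4)] $W\in C^2(\mathbb R^{3\times3})$ and $|W_F|+|W_{FF}|\le C(1+W)$.
\end{itemize}
An example is the polyconvex function $|F|^6/27-2\det F+1$. Property (P4) lets us differentiate the energy twice along Lipschitz variations at any deformation of finite energy. It is not used in the construction of local minimizers.

Square brackets denote quadratic or Hermitian forms and their polarizations. Near $SO(3)$ we have $W(F)=\hat W(\GE)$, where $\GE=(F^TF-I)/2$. With $S=\hat W'(\GE)$,
\begin{equation}\label{obj}
(W_F(F),Y)=(S,F^TY),\qquad W_{FF}(F)[Y]=\hat W''(\GE)[\sym F^TY]+(S,Y^TY).
\end{equation}
Let $\Lz=W_{FF}(I)$. The minimum of $\Lz[e]$ over symmetric $e$ with a given $(\theta,z)$-block $m$ is $E\Q[m]$, where
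\[
(1-\nu^2)\Q[m]=|m_{\theta\theta}|^2+|m_{zz}|^2+2\nu\re(m_{\theta\theta}\bar m_{zz})+2(1-\nu)|m_{\theta z}|^2 .
\]

\subsection{Buckling load}
Under dead axial loads of intensity $\lambda$ the energy is
\[
\CE(y)=\int\{W(\nabla y)+\lambda y_{z,z}\}.
\]
For small $\lambda$ the implicit function theorem gives $F_\lambda={\rm diag}(1+a,1+a,1-b)$ with $W_F(F_\lambda)=-\lambda e_z\otimes e_z$. Here $a=\nu\lambda/E+O(\lambda^2)$ and $b=\lambda/E+O(\lambda^2)$. Let $\yh(x)=F_\lambda x$.

A deformation $y\in H^1$ is \emph{admissible} if on both end faces
\begin{equation}\label{bc}
y_r=(1+\alpha)r,\qquad y_\theta=0,\qquad\text{where }\alpha=(\nu-\gamma)\lambda/E+O(\lambda^2),
\end{equation}
and if $y_z$ is constant on each \emph{clamped} face. On a \emph{hinged} face $y_z$ is unconstrained. Each end may be of either type, and $\gamma\in\mathbb R$ is fixed. We identify deformations that differ by a vertical translation, and denote the space of admissible variations by $V_h$. The two problems of \cite{GH1} have $\alpha=a$, so that $\gamma=0$, with a hinged top and a hinged or clamped bottom. Ends of fixed size have $\alpha=0$, so that $\gamma=\nu$.

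We use the notation
\[
\vartheta=\sqrt{12(1-\nu^2)},\qquad \ep^2=h/\vartheta,\qquad \zeta=z/\ep,\qquad \lambda=t\lc(h)=2tE\ep^2 .
\]
Let $\bar y$ be the average of $y$ over rotations about the axis. A strain of order $h$ in a layer of width $\sqrt h$ has squared norm of order $h^{5/2}$. This explains the exponents in the next definition.

\begin{definition}
A family of admissible deformations $y_h$, $h\to0$, at the loads $t\lc(h)$ is \textbf{unbuckled} if
\begin{gather}
\|e(y_h-\yh)\|^2\le Ch^{5/2},\qquad \CE(y_h)\le\CE(\yh)+Ch^{5/2},\label{U1}\\
\|e(y_h-\bar y_h)\|^2=o(h^{5/2}).\label{U2}
\end{gather}
\end{definition}

\begin{definition}\label{def:safe}
A number $t>0$ is \textbf{safe} if there are an unbuckled family of equilibria $y_h$, a constant $c>0$ and radii $0<R_h=o(h^{5/4})$ such that
\begin{equation}\label{barrier}
\CE(y_h+\psi)\ge\CE(y_h)+cR_h^2\quad\text{for all }\psi\in V_h\text{ with }\|e(\psi)\|=R_h .
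\end{equation}
The \textbf{buckling load} is $t_*\lc(h)$, where $t_*$ is the infimum of the values that are not safe.
\end{definition}
Inequality (\ref{barrier}) is the finite-amplitude form of uniform positivity of the second variation. It makes sense for singular equilibria.

\subsection{Reduced problem and main results}
For $0\le t<1$ let $w_0(\zeta)$ be the decaying solution on $(0,\infty)$ of
\begin{equation}\label{ode}
w_0''''+2tw_0''+w_0=0,\qquad w_0(0)=-2t\gamma,
\end{equation}
with $w_0'(0)=0$ for a clamped end and $w_0''(0)=0$ for a hinged end. Let $X$ be the space of complex triples $(p,q,w)\in H^1\times H^1\times H^2$ on $(0,\infty)$ with $q(0)=w(0)=0$. For a clamped end we also require $p(0)=w'(0)=0$. Given a wave number $k$, put $\Delta w=w''-k^2w$ and
\begin{equation}\label{m0}
m^0=\begin{bmatrix}ikq+w&\frac12(ikp+q')\\ \frac12(ikp+q')&p'\end{bmatrix},\qquad
D^2w=\begin{bmatrix}-k^2w&ikw'\\ ikw'&w''\end{bmatrix}.
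\end{equation}
Since $w(0)=0$, we have $(1-\nu^2)\int_0^\infty\Q[D^2w]=\int_0^\infty|\Delta w|^2$. Define
\[
J_{t,k}=\int_0^\infty\{\Q[m]+|\Delta w|^2-2t|w'|^2+k^2w_0|w|^2\}\,d\zeta,\qquad
m=m^0+w_0'\begin{bmatrix}0&\frac{ik}2w\\ \frac{ik}2w&w'\end{bmatrix}.
\]
We call $t$ \emph{subcritical} for a given type of end if $t<1$ and $J_{t,k}>0$ on $X\setminus\{0\}$ for every $k>0$. Let $\rho(\gamma)$ be the infimum of those $t>0$ that are not subcritical.

\begin{theorem}[Buckling load]\label{th:main}
Assume (P1)--(P4).
\begin{itemize}
\item[(i)] A number $t>0$ is safe if and only if it is subcritical for both ends. Hence the buckling load is $\rho(\gamma)\lc(h)$, where the smaller value of $\rho$ is taken if the ends are of different types.
\item[(ii)] If $t$ is subcritical for both ends, then the $y_h$ can be chosen to be local minimizers in $H^1$, with $\|e(y_h-\bar y_h)\|\le Ch^{7/4}$ and $R_h=\frac12h^{17/10}$. The constants are uniform on compact sets of such $t$.
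\item[(iii)] Suppose that $t>1$, or that $t<1$ and some $J_{t,k}$ takes a negative value for one of the ends. Then no unbuckled family consists of weak local minimizers.
\end{itemize}
\end{theorem}

\begin{theorem}[The factor $\rho$]\label{th:rho}
For both types of end, $\rho(0)=1$ and $0<\rho(\gamma)<1$ for every $\gamma\ne0$. If $\gamma\neq0$, then $J_{t,1/2}$ takes negative values for all $t<1$ close to $1$. As $\gamma\to0$,
\[
1-\rho(\gamma)\sim\tfrac32|\gamma|\quad\text{(clamped)},\qquad
1-\rho(\gamma)\sim\tfrac12(3|\gamma|)^{2/3}\quad\text{(hinged)}.
\]
For small $\gamma\ne0$ the number $\rho(\gamma)$ is also the infimum of those $t$ for which some $J_{t,k}$ takes a negative value.
\end{theorem}

\section{Korn and Korn-like inequalities}\label{sec:korn}
We extend $\phi\in V_h$ to a $2L$-periodic field, with $\phi_r,\phi_\theta$ odd and $\phi_z$ even in $z$. Let
\[
\hat G=\begin{bmatrix}\phi_{r,r}&\phi_{r,\theta}-\phi_\theta&\phi_{r,z}\\ \phi_{\theta,r}&\phi_{\theta,\theta}+\phi_r&\phi_{\theta,z}\\ \phi_{z,r}&\phi_{z,\theta}&\phi_{z,z}\end{bmatrix},\qquad \hat e=\sym\hat G,
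\]
so that $|\nabla\phi-\hat G|\le h|\hat G|$. Let $g(\theta,z)$ be the skew matrix whose $r\theta$, $rz$ and $\theta z$ entries are those of $\av{\hat G}$. Let $A=\omega_h*g$, where $\omega_h$ is a radial mollifier of width $h$ in $(\theta,z)$. For every periodic field,
\begin{equation}\label{local}
\|\hat G-g\|+\|\hat G-A\|+h\|\nabla A\|\le C(\|\hat e\|+h\|\hat G\|).
\end{equation}
Indeed, on a cell of size comparable to $h$, Korn's inequality bounds the distance from $\nabla\phi$ to a constant skew matrix by $e(\phi)$. Freezing the frame on the cell costs $Ch|\nabla\phi|$ in $L^2$. The same bound then holds for $g$ and $A$, and for $h\nabla A$, and we sum over the cells.

The next theorem is essentially due to Grabovsky and Harutyunyan \cite{GH1,GH2,GH3}. We include a short proof, because the sharp constant in \cite{GH3} is obtained for other boundary conditions.\footnote{The constant displayed in \cite{GH1} contains $2\nu/(1-2\nu)$ in place of the plane stress value $2\nu/(1-\nu)$. Formula (\ref{classical}) is the one in \cite{GH3}.}

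\begin{theorem}\label{th:korn}
Uniformly in $\phi\in V_h$,
\begin{gather*}
\|\nabla\phi\|\le Ch^{-3/4}\|e(\phi)\|,\qquad \|\phi_{\theta,z}\|\le Ch^{-1/4}\|e(\phi)\|,\\
\lc(h)\|\phi_{,z}\|^2\le(1+o(1))\int\Lz[e(\phi)].
\end{gather*}
\end{theorem}
\begin{proof}
We prove the inequalities for $\hat G$, $\hat e$ and the measure $ds\,d\theta\,dz$. The first of them shows that this suffices. Consider one Fourier mode $e^{i(n\theta+\xi z)}$, and let $|\cdot|$ be the $L^2(ds)$ norm of its coefficient. If $\xi=0$, only $\phi_z$ is present and $|\hat G|^2=2|\hat e|^2$. So let $|\xi|\ge\pi/L$ and $N^2=n^2+\xi^2$.

Let $(w,q,p)=\av{(\phi_r,\phi_\theta,\phi_z)}$, and let $M$ be the $(\theta,z)$-block of $\av{\hat e}$. Then
\begin{gather*}
\xi^2w=\xi^2M_{\theta\theta}-2n\xi M_{\theta z}+n^2M_{zz},\\
i\xi^2q=2\xi M_{\theta z}-nM_{zz},\qquad inq=M_{\theta\theta}-w .
\end{gather*}
Since $\Q[M]\ge|(M\tau,\tau)|^2$ for real unit vectors $\tau$, we obtain
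\[
\xi^4|w|^2\le N^4\Q[M],\qquad N|q|\le C(|w|+|\hat e|),\qquad |g|\le CN^3|\hat e| .
\]
By (\ref{local}), $|\hat G|\le CN^3|\hat e|$. Also $|\nabla A|=N|A|$, so for large $N$ estimate (\ref{local}) gives $|\hat G|\le C(1+(hN)^{-1})|\hat e|$. These two bounds yield $|\hat G|\le Ch^{-3/4}|\hat e|$.

If $N\ge h^{-3/4}$, then $h|\hat G|^2\le Ch^{1/2}|\hat e|^2$. Let $N\le h^{-3/4}$. We use
\begin{equation}\label{moment}
\av{sf}=h\av{jf_{,r}},\qquad j(s)=\tfrac18-\tfrac12s^2,\qquad\av j=\tfrac1{12},
\end{equation}
with $\phi_{z,r}=2\hat e_{rz}-i\xi\phi_r$ and $\phi_{\theta,r}=2\hat e_{r\theta}-in\phi_r+\phi_\theta$. We have $|\phi_r-w|\le h|\hat e|$ and $hN|\phi_\theta|\le Ch|\hat G|$. Therefore the $(\theta,z)$-block of $\av{s\hat e}$ is
\[
M'=\frac{hw}{12}(n,\xi)\otimes(n,\xi)+O(h^{1/4}|\hat e|).
\]
Consequently,
\[
\av{\Lz[\hat e]}\ge E(\Q[M]+12\Q[M'])\ge E\Big(\frac{\xi^4}{N^4}+\ep^4N^4\Big)|w|^2-Ch^{1/4}|\hat e|^2 .
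\]
The bracket is at least $2\ep^2\xi^2$, and $|\phi_{r,z}|\le|\xi w|+hN|\hat e|$. Summing over the modes gives the third inequality with $\phi_{r,z}$ in place of $\phi_{,z}$.

Finally, integration by parts shows that the integrals of $\phi_{\theta,z}\phi_{z,\theta}$ and $\phi_{\theta,\theta}\phi_{z,z}$ coincide. Hence $\|\phi_{\theta,z}\|^2\le C\|\hat e\|(\|\hat e\|+\|\phi_r\|)$. Since $\|\phi_r\|\le C\|\phi_{r,z}\|$, the second inequality follows, and with it the third.
\end{proof}

Put $B=\nabla\phi-A$ and $\varpi=e^{-c_0\min(z,L-z)/\ep}$, where $c_0>0$ is any fixed number.

\begin{lemma}\label{lem:A}
If $\phi\in V_h$ and $\|e(\phi)\|=1$, then
\begin{gather}
\|B\|+\|g-A\|+h\|\nabla A\|+\ep\|\varpi\nabla\phi\|\le C,\label{A1}\\
\|A\|_4^2\le Ch^{-5/3},\qquad \sup|A|\le Ch^{-4/3},\qquad \sup_z\int_{\mathbb T}|A|^2d\theta\le Ch^{-7/4}.\label{A2}
\end{gather}
If moreover $\phi$ is axisymmetric and $\phi_\theta=0$, then $\|\nabla\phi\|\le C/\ep$ and $\sup|A|\le Ch^{-3/4}$.
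\end{lemma}
\begin{proof}
The first three terms in (\ref{A1}) are bounded by (\ref{local}). Theorem~\ref{th:korn} gives $\|A_{rz}\|+\|A_{\theta z}\|\le C/\ep$. The entry $f=A_{r\theta}$ vanishes at $z=0,L$, so $\|\varpi f\|\le C\ep\|f_{,z}\|\le C/\ep$. This proves (\ref{A1}).

On the torus we have Ladyzhenskaya's inequality
\[
\|f\|_4^4\le C\|f\|^2(\|f\|+\|f_{,\theta}\|)(\|f\|+\|f_{,z}\|).
\]
For $A_{rz}$ and $A_{\theta z}$ it gives the bound $Ch^{-3}$. We split $f=A_{r\theta}$ into $f_1$, containing the modes $|n|\le h^{-1/3}$, and the remainder $f_2$. Then $\|f_2\|\le Ch^{-2/3}$. The identity $f_{,z}=A_{rz,\theta}-A_{\theta z}$ gives $\|f_{1,z}\|\le Ch^{-5/6}$, while $\|f_1\|\le Ch^{-3/4}$. Hence $\|f_1\|_4^4+\|f_2\|_4^4\le Ch^{-10/3}$.

Next, $A=\omega_h*A+\omega_h*(g-A)$, so $\sup|A|\le C(h^{-1/2}\|A\|_4+h^{-1})$. The remaining bounds follow from $\sup_z\int_{\mathbb T}|A|^2\le C\|A\|(\|A\|+\|A_{,z}\|)$. In the axisymmetric case $A_{r\theta}=0$.
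\end{proof}

We will use two standard tools. The first is Lipschitz truncation (see \cite[Appendix]{FJM}). Let $\mathcal M$ be the maximal operator in the coordinates $(r,\theta,z)$, applied after even reflections. It is bounded in $L^2$ uniformly in $h$.
\begin{itemize}
\item[(T)] For $\psi\in V_h$ and $\tau>0$ there is $\tilde\psi\in V_h$ with $|\nabla\tilde\psi|\le C\tau$ and $\tilde\psi=\psi$ a.e.\ on $\{\mathcal M|\nabla\psi|\le\tau\}$.
\end{itemize}
Indeed, by Poincar\'e's inequality each Cartesian component of $\psi$ is $C\tau$-Lipschitz on the union of this set and the faces on which that component is constant. We extend it with the same Lipschitz constant.

The second is the rigidity theorem \cite[Theorem 3.1]{FJM}. On a Lipschitz domain every $y\in H^1$ satisfies $\|\nabla y-R\|_{L^2}\le C\|\dist(\nabla y,SO(3))\|_{L^2}$ for some rotation $R$. The constant is scale invariant, and is uniform over our cells of size $h$.

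\section{Trivial branch}\label{sec:triv}
In this section $t\le t_0<1$, and $c_0$ is smaller than the decay rate of $w_0$. We write the formulas for the end $z=0$. The other end is treated by reflection. Both contributions are cut off in the middle of the shell, which produces only errors $O(e^{-c/\ep})$. Let $\Pi=(-\frac12,\frac12)\times(0,\infty)$.

\begin{lemma}[Corner layer]\label{lem:corner}
Let $f(s)$ be a polynomial of degree at most 2. There is a plane field $U=(U_r,U_z)\in H^1(\Pi)$ of the variables $(s,Z)$ with the following properties.
\begin{itemize}
\item[(a)] $\int_\Pi\Lz[e(U),e(\Phi)]=0$ for each plane $\Phi\in H^1(\Pi)$ such that $\Phi_r(s,0)=0$ and, for a clamped end, $\Phi_z(s,0)$ is constant.
\item[(b)] $U_r(s,0)=f(s)-c_1$ and, for a clamped end, $U_z(s,0)=c_2+c_3s$.
\item[(c)] $|U|+|\nabla U|\le Ce^{-cZ}$ for $Z\ge1$.
\item[(d)] For large $M$ there is $U^M$ satisfying (b) and equal to $U$ for $Z\ge1$, such that $|\nabla U^M|\le CM$ and $\int_\Pi|\nabla(U^M-U)|^2\le C/M$.
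\end{itemize}
The constants $C$ and $c_i$ are bounded when the coefficients of $f$ are.
\end{lemma}
The proof is in Appendix~\ref{app}. Let $p_0(\zeta)$ be the decaying solution of $p_0'=-\nu w_0-\frac12w_0'^2$, and let
\[
d(s,\zeta)=-s\big(\nu w_0+\tfrac12w_0'^2\big)+\frac{\nu\vartheta s^2w_0''}{2(1-\nu)},\qquad \beta=\frac{\alpha-a}{\ep^2}=-2t\gamma+O(h).
\]
Apply Lemma~\ref{lem:corner} to $f=\beta s-d(s,0)$. Choose $w_1$ supported in $[0,1]$ and bounded in $C^3$, so that $w=w_0+\ep w_1$ satisfies $w(0)=\beta+hc_1$ and, for a clamped end, $w'(0)=\ep c_3$. Define
\begin{gather*}
u=\ep^2(w+hd)e_r+\ep^3(p_0-\vartheta sw')e_z,\qquad u^c=h\ep^2U^{1/\ep}(s,z/h),\\
y^0=\yh+u,\qquad y^1=y^0+u^c .
\end{gather*}
By (b), $y^1$ is admissible. By (c) and (d),
\begin{equation}\label{uc}
|\nabla u^c|\le C(\ep\varpi+h),\qquad \|\nabla u^c\|+h^{-1}\|z\nabla u^c\|\le Ch^{3/2},\qquad\int|\nabla u^c|\le Ch^2 .
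\end{equation}
Let $K_0=w_0'(e_r\otimes e_z-e_z\otimes e_r)$. Then $\nabla y^0=F_\lambda+\ep K_0+O(h\varpi)$. The Green strain of $y^0$ differs from that of $\yh$ by
\[
\ep^2{\rm diag}\Big(-\nu w_0+\frac{\nu\vartheta sw_0''}{1-\nu},\ w_0,\ -\nu w_0-\vartheta sw_0''\Big)+O(\ep^3\varpi).
\]
Thus the stress of $y^0$ is
\begin{equation}\label{stress}
S=-\frac{\lambda}{1-b}e_z\otimes e_z+\ep^2\Sigma+O(\ep^3\varpi),
\end{equation}
where the only nonzero entries of $\Sigma$ are
\[
\Sigma_{zz}=-\frac{E\vartheta sw_0''}{1-\nu^2},\qquad\Sigma_{\theta\theta}=Ew_0+\nu\Sigma_{zz}.
\]
These formulas and (\ref{uc}) show that $y^1$ satisfies (\ref{U1}), and that $|\nabla y^1-I|\le C(\ep\varpi+h)$.

\begin{lemma}\label{lem:res}
$|\delta\CE(y^1)[\phi]|\le Ch^{7/4}\|e(\phi)\|$ for all $\phi\in V_h$.
\end{lemma}
\begin{proof}
The functional is invariant under rotations about the axis and under $\theta\mapsto-\theta$. By averaging we may assume that $\phi$ is axisymmetric, $\phi_\theta=0$ and $\|e(\phi)\|=1$. Then $\|\phi_r\|\le C$ and $\|\nabla\phi\|\le C/\ep$. Note that $\|\varpi\|\le C\ep^{1/2}$ and that $\ep^{7/2}$ is comparable to $h^{7/4}$. We write $\simeq$ for equality up to $O(h^{7/4})$. In the integrals below the Jacobian $r$ may be replaced by 1. By (\ref{obj}) and (\ref{stress}),
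\[
\delta\CE(y^0)[\phi]\simeq\ep^2\int\{\Sigma_{\theta\theta}\phi_r+\Sigma_{zz}(\phi_{z,z}+\ep w_0'\phi_{r,z})-2tE\ep w_0'\phi_{r,z}\}.
\]
Since $\av{\Sigma_{zz}}=0$, $\|\phi_r-\av{\phi_r}\|\le Ch$ and $\|\phi_{r,z}-A_{rz}\|\le C$, the terms containing $\Sigma_{zz}\phi_r$ and $\Sigma_{zz}\phi_{r,z}$ are negligible. We integrate $\Sigma_{zz}\phi_{z,z}$ by parts in $z$. There is no boundary term, because either $w_0''(0)=0$ or $\phi_z$ is constant on the face. By (\ref{moment}) and $\|\phi_{z,r}+A_{rz}\|\le C$,
\[
\ep^2\int\Sigma_{zz}\phi_{z,z}\simeq12E\ep^3\int jw_0'''\phi_{z,r}\simeq-E\ep^3\int w_0'''\phi_{r,z}.
\]
One more integration by parts gives
\[
\delta\CE(y^0)[\phi]\simeq E\ep^2\int(w_0''''+2tw_0''+w_0)\phi_r=0 .
\]

The difference $\delta\CE(y^1)[\phi]-\delta\CE(y^0)[\phi]$ equals $\int\Lz[e(u^c),e(\phi)]$, up to
\[
C\ep\int|\nabla u^c||\nabla\phi|\le C\ep\Big(\|\nabla u^c\|\|B\|+\sup|A|\int|\nabla u^c|\Big)\le Ch^{7/4}.
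\]
By (d), replacing $U^{1/\ep}$ with $U$ costs $C\ep^2h^{1/2}\ep^{1/2}\le Ch^{7/4}$. The plane part of the integral then vanishes by (a). The hoop strain of $u^c$ has norm $O(h^{5/2})$. The hoop strain of $\phi$ contributes at most $C\|z\nabla u^c\|\|\phi_r/z\|\le Ch^2$, by Hardy's inequality.
\end{proof}

\section{Buckling load}\label{sec:load}
\subsection{Limits of Fourier modes}
Fix $k\ge0$. Let $K(w)$ be the skew matrix with $K_{r\theta}=ikw$, $K_{rz}=w'$ and $K_{\theta z}=0$. A \emph{$k$-profile} is a pair $(\ee,w)$, where $\ee\in L^2(\Pi)$ is symmetric, $w\in H^2(0,\infty)$ satisfies the boundary conditions of $X$, and the $(\theta,z)$-block of $\ee$ has the form
\begin{equation}\label{prof}
m^0(\zeta)-\vartheta sD^2w .
\end{equation}
For $k>0$ we require that $m^0$ be given by (\ref{m0}) with $(p,q,w)\in X$. For $k=0$ we require only that $m^0_{\theta\theta}=w$. Put
\[
\mathfrak J(\ee,w)=\int_\Pi\Lz[\ee+\sym K_0^TK(w)]+E\int_0^\infty(k^2w_0|w|^2-2t|w'|^2).
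\]
For $k>0$ the minimum of $\mathfrak J$ over $\ee_{rr},\ee_{r\theta},\ee_{rz}$ is $EJ_{t,k}(p,q,w)$. For $k=0$, since $\Q[m]\ge|m_{\theta\theta}|^2$,
\begin{equation}\label{k0}
\mathfrak J\ge E\int_0^\infty(|w|^2+|w''|^2-2t|w'|^2)\ge E(1-t)\int_0^\infty(|w|^2+|w''|^2).
\end{equation}

Let $n=n_h\ge0$ be integers with $k_h=\ep n\to k$. We consider complex fields proportional to $e^{in\theta}$. We omit this factor in statements about convergence, which take place in the variables $(s,\zeta)$.

Given a smooth $(p,q,w)\in X$ with bounded support, and a smooth vector field $\mathbf b(s,\zeta)$ supported in a compact range of $\zeta>0$, let
\begin{equation}\label{chi}
\chi_h=\{we_r+\ep(q-i\vartheta k_hsw)e_\theta+\ep(p-\vartheta sw')e_z+h\mathbf b\}e^{in\theta}.
\end{equation}
This is an admissible variation. Differentiation shows that $\ep\nabla\chi_h\to K(w)$ and $e(\chi_h)\to\ee$ uniformly. Here $\ee$ is given by (\ref{prof}), (\ref{m0}) and $(\ee_{rr},2\ee_{r\theta},2\ee_{rz})=\mathbf b_{,s}$. We call these $k$-profiles \emph{smooth}. They are dense among all $k$-profiles in $L^2\times H^2$. For $k=0$ this follows because derivatives of functions in $C_c^\infty(0,\infty)$ are dense in $L^2(0,\infty)$.

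\begin{lemma}\label{lem:comp}
Let $\phi_h$ be admissible variations proportional to $e^{in\theta}$, with $\ep n\to k<\infty$ and $\|e(\phi_h)\|^2\le C\ep$. Along a subsequence there is a $k$-profile such that $e(\phi_h)\rightharpoonup\ee$ in $L^2(\Pi)$, and $\ep\nabla\phi_h\to K(w)$ strongly in $L^2(\Pi;e^{-c\zeta}ds\,d\zeta)$ for every $c>0$.
\end{lemma}
\begin{proof}
In the new variables $e(\phi_h)$ is bounded in $L^2$, and we may replace it with $\hat e$. By (\ref{A1}), $\ep B\to0$ in $L^2$, the derivative $\partial_\zeta(\ep A)$ is bounded in $L^2$, and $\ep A$ is bounded in each of the weighted spaces. Hence a subsequence of $\ep\nabla\phi_h$ converges strongly in these spaces.

Let $(w_h,\ep q_h,\ep p_h)=\av{(\phi_r,\phi_\theta,\phi_z)}$. By Theorem~\ref{th:korn}, $w_h'$ is bounded in $L^2$, while $\ep\phi_{\theta,z}$ and $\ep\phi_\theta$ tend to zero in $L^2$. So $w_h\to w$ locally uniformly, with $w(0)=0$ and $w'\in H^1$, and the limit of $\ep\nabla\phi_h$ is $K(w)$. At a clamped end, Korn's inequality on the cells touching the face bounds $\nabla\phi_h$ by $e(\phi_h)$ in $L^2(z<h)$. Thus $|\ep A|\le C\sqrt\ep$ at some $\zeta\le h/\ep$, and $w'(0)=0$.

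Passing to the limit in the identities
\begin{gather*}
\partial_s\hat e_{zz}=\vartheta\partial_\zeta(\ep\phi_{z,r}),\qquad
\partial_s\hat e_{\theta\theta}=i\vartheta k_h\ep\phi_{\theta,r}+h\phi_{r,r},\\
2\partial_s\hat e_{\theta z}=i\vartheta k_h\ep\phi_{z,r}+\vartheta\partial_\zeta(\ep\phi_{\theta,r})
\end{gather*}
gives (\ref{prof}). The matrix $m^0$ is the weak limit of the matrices $m^0_h$ given by (\ref{m0}) for $(p_h,q_h,w_h)$ and $k_h$.

Let $k>0$. We have $n\|A\|=\|A_{,\theta}\|$, so $\ep A$ is bounded in $L^2$ by (\ref{A1}). Hence so is $w_h$. The bound on $m_h^0$ now bounds $q_h$, $p_h'$ and $ik_hp_h+q_h'$ in $L^2$. Testing the last function with a bump on each unit interval and using Poincar\'e's inequality, we bound $p_h$ and $q_h$ in $H^1$. The boundary conditions pass to the limit.

Let $k=0$. The functions $v_h=ik_hq_h$ are bounded in $L^2_{\rm loc}$ and vanish at 0. They satisfy $v_h'=2ik_h(m_h^0)_{\theta z}+k_h^2p_h$, where $k_h^2p_h'\to0$ in $L^2$. So $v_h\to c\zeta$ for a constant $c$, and $m^0_{\theta\theta}=w+c\zeta$. This function is in $L^2$, and $|w|\le C\sqrt\zeta$. Therefore $c=0$.
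\end{proof}

\subsection{Positivity of the second variation}
In this subsection and the next, $t$ ranges over a compact set of values that are subcritical for both ends. We put $R=h^{17/10}$.

\begin{lemma}\label{lem:hess}
There is $c>0$ with the following property. For any $C_0$ and all sufficiently small $h$,
\[
\delta^2\CE(y^1+\psi)[\phi]\ge c\|e(\phi)\|^2
\]
whenever $\phi,\psi\in V_h$, $\|e(\psi)\|\le C_0R$ and $|\nabla\psi|\le C_0h^{1/8}$.
\end{lemma}
\begin{proof}
\textbf{Step 1.} We first prove the estimate at $y^0$. By Theorem~\ref{th:korn},
\[
\mathfrak S_h[\phi]:=\int\{\Lz[e(\phi)]-\lambda|\phi_{,z}|^2\}\ge c\|e(\phi)\|^2 .
\]
Let $N=\sym(K_0^T\ep\nabla\phi)$. Formulas (\ref{obj}) and (\ref{stress}), with Theorem~\ref{th:korn} and (\ref{A1}), give
\[
\delta^2\CE(y^0)[\phi]=\mathfrak S_h[\phi]+\mathfrak P_h[\phi]+o(\|e(\phi)\|^2),
\]
where
\[
\mathfrak P_h[\phi]=\int\{2\re\Lz[e(\phi),N]+\Lz[N]+\ep^2(\Sigma,\nabla\phi^*\nabla\phi)\}.
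\]
These forms are diagonal in the Fourier series in $\theta$. If the estimate fails, there are $h\to0$, $t_h\to t$ and single modes $\phi_h$ such that
\[
\|e(\phi_h)\|^2=2\pi\ep,\qquad(\mathfrak S_h+\mathfrak P_h)[\phi_h]\le o(\ep),\qquad \ep n\to k\in[0,\infty].
\]
If $k=\infty$, then $\ep\|A\|\le C\|e(\phi_h)\|/k_h$. So $\mathfrak P_h[\phi_h]=o(\ep)$, which is impossible.

Let $k<\infty$, and apply Lemma~\ref{lem:comp} at both ends. The strong weighted convergence lets us pass to the limit in $\mathfrak P_h[\phi_h]/\ep$. If both limits $\ee$ vanish, then both limits $w$ vanish, and again $\mathfrak P_h[\phi_h]=o(\ep)$. Otherwise we use the nonnegativity of $\mathfrak S_h$. It gives
\[
\mathfrak S_h[\phi_h]\ge2\re\mathfrak S_h[\phi_h,\chi_h]-\mathfrak S_h[\chi_h],
\]
where $\chi_h$ is a sum of two fields (\ref{chi}), one at each end. We divide by $2\pi\ep$ and let $h\to0$. Then we let the smooth profiles tend to the limit profiles. Since $\av\Sigma=Ew_0e_\theta\otimes e_\theta$, the result is
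\[
0\ge\liminf_{h\to0}\frac{(\mathfrak S_h+\mathfrak P_h)[\phi_h]}{2\pi\ep}\ge\sum_{\rm ends}\mathfrak J(\ee,w).
\]
But $\mathfrak J(\ee,w)>0$ whenever $\ee\ne0$. This is clear if $w=0$. If $w\ne0$, it follows from subcriticality when $k>0$, and from (\ref{k0}) when $k=0$. We have reached a contradiction.

\textbf{Step 2.} Let $\|e(\phi)\|=1$. By (\ref{uc}) and (\ref{A2}), passing from $y^0$ to $y^1$ changes the second variation by at most
\[
C\int|\nabla u^c|(|A|^2+|B|^2)\le C(h^{1/4}+\ep).
\]

\textbf{Step 3.} For skew $Y$ we have $W(I+Y)=O(|Y|^4)$. Hence $W_{FFF}(I)$ vanishes on triples of skew matrices. It follows that, for small $G$ and $H$,
\begin{multline*}
|W_{FF}(I+G+H)[Y]-W_{FF}(I+G)[Y]|\\
\le C\{(|\sym H|+|G||H|+|H|^2)|Y|^2+|H||Y||\sym Y|\}.
\end{multline*}
Take $G=\nabla y^1-I$, $Y=\nabla\phi$ and $H=\nabla\psi=A_\psi+B_\psi$. By Theorem~\ref{th:korn} and (\ref{A1}), $\int|G|^2|Y|^2\le C$. Since $|H|\le\frac12$, we have $|H|^2\le4|A_\psi|^2+|B_\psi|$. Now (\ref{A2}) gives
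\[
\int(|\sym H|+|H|^2)|Y|^2\le C\{(R+h^{-5/3}R^2)h^{-5/3}+h^{1/8}\}\to0,
\]
because $17/10>5/3$. The other two terms tend to zero by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Stability below the buckling load}
\begin{lemma}\label{lem:well}
For small $h$ and every $\psi\in V_h$ with $\|e(\psi)\|\le R$,
\begin{equation}\label{well}
\CE(y^1+\psi)-\CE(y^1)\ge c\|e(\psi)\|^2-Ch^{7/4}\|e(\psi)\| .
\end{equation}
\end{lemma}
\begin{proof}
Let $\eta=\|e(\psi)\|$ and $\nabla\psi=A+B$. By (\ref{A2}), $\sup|A|\le h^{1/4}$. Let $Z_\tau=\{\mathcal M|B|>\tau\}$. The sum of $\tau^2|Z_\tau|$ over dyadic $\tau$ is at most $C\|\mathcal M|B|\|^2\le C\eta^2$. As in \cite{DMS}, we can therefore choose a level $\tau\in[h^{1/4},h^{1/8}]$ for which $Z=Z_\tau$ satisfies
\[
\tau^2|Z|\le\frac{C\eta^2}{\log(1/h)}.
\]
Outside $Z$ we have $\mathcal M|\nabla\psi|\le2\tau$. By (T) there is $\tilde\psi\in V_h$ such that $|\nabla\tilde\psi|\le C\tau$ and $v=\psi-\tilde\psi$ vanishes a.e.\ outside $Z$. On $Z$ we have $|\nabla v|\le|B|+C\tau$. Hence $\|\nabla v\|+\|e(\tilde\psi)\|\le C\eta$. Lemmas~\ref{lem:res} and \ref{lem:hess} give
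\begin{equation}\label{w1}
\CE(y^1+\tilde\psi)-\CE(y^1)\ge c\|e(\tilde\psi)\|^2-Ch^{7/4}\eta .
\end{equation}

Next, $|Z|=o(h^2)$, so $\nabla v=0$ on more than half of each cell of size $h$. Apply the rigidity theorem to $x+v$ on a cell. Its estimate, restricted to the set where $\nabla v=0$, allows us to replace the rotation with $I$. Sum over the cells, and use (P2) and $|\nabla(y^1+\tilde\psi)-I|\le C\tau$. We obtain
\[
\|\nabla v\|^2\le C\int1_ZW(\nabla y^1+\nabla\psi)+C\tau^2|Z| .
\]
We also have $W(\nabla y^1+\nabla\tilde\psi)\le C\tau^2$ and $\lambda\int|v_{z,z}|\le Ch|Z|^{1/2}\eta=o(\eta^2)$. Consequently,
\[
\CE(y^1+\psi)-\CE(y^1+\tilde\psi)\ge c\|\nabla v\|^2-o(\eta^2).
\]
We add this to (\ref{w1}) and use $\eta\le\|e(\tilde\psi)\|+\|\nabla v\|$.
\end{proof}

By (P3) and Korn's inequality, $\CE(y^1+\psi)$ attains its minimum over the ball $\|e(\psi)\|\le R$ at some $y_h$. By (\ref{well}), $\|e(y_h-y^1)\|\le Ch^{7/4}=o(R)$. So $y_h$ is a local minimizer in $H^1$. The family is unbuckled, since $y^1$ is axisymmetric and satisfies (\ref{U1}). Inequality (\ref{barrier}) with $R_h=R/2$ follows from (\ref{well}) and $\CE(y_h)\le\CE(y^1)$. This proves part (ii) of Theorem~\ref{th:main} and the sufficiency in part (i). When $\alpha=a$ we can take $y^1=\yh$. The residual then vanishes, and $y_h=\yh$.

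\subsection{Loss of stability}
Let $t>0$ be arbitrary, and let $y_h$ be any unbuckled family of equilibria. Write $F=\nabla y_h$. All limits are taken along a subsequence, in the variables $(s,\theta,\zeta)$, on sets where $\zeta$ is bounded. The treatment of the stress follows the approach of M\"uller and Pakzad \cite{MP}.

\textbf{Step 1: displacements.} Let $\sigma(\zeta)$ be a cut-off function equal to 1 near 0, and let $\ell=r\sigma e_r-\ep\vartheta s\sigma'e_z$, with a similar term at the other end. Then
\[
y_h-\yh=\ep^2(\beta\ell+\phi_h+\psi_h),\qquad\ep^2\psi_h=y_h-\bar y_h ,
\]
where $\phi_h,\psi_h\in V_h$ and $\phi_h$ is axisymmetric. By (\ref{U1}) and (\ref{U2}), $\|e(\phi_h)\|^2\le C\ep$ and $\|e(\psi_h)\|^2=o(\ep)$. We apply Lemma~\ref{lem:comp} with $n=0$ to $\phi_h$, and (\ref{A1}) to $\psi_h$. This gives
\[
\ep^{-1}(F-I)\to K_*=w_*'(e_r\otimes e_z-e_z\otimes e_r),\qquad \ep^{-2}\sym(F-F_\lambda)\rightharpoonup\ee_*
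\]
in $L^2_{\rm loc}$. The pair $(\ee_*,w_*)$ has all the properties of a $0$-profile, except that $w_*(0)=-2t\gamma$. Theorem~\ref{th:korn} also gives $\|(F-F_\lambda)e_z\|^2\le Ch^{3/2}$.

\textbf{Step 2: stresses.} By (P2), the function $\Phi(F)=W(F)+\lambda|Fe_z|$ satisfies $\Phi\ge\lambda+W/2-C\lambda^2$. Its minimizers thus lie within $C\lambda$ of $SO(3)$. There $\Phi$ is a convex function of $\GE$, and $F_\lambda$ is a critical point. Hence $\Phi\ge\Phi(F_\lambda)$ everywhere. Since $|Fe_z|-F_{zz}\le C|(F-F_\lambda)e_z|^2$, condition (\ref{U1}) and Step 1 give
\[
\int(\Phi(F)-\Phi(F_\lambda))\le Ch^{5/2}.
\]
It follows that $\ep^{-4}W(F)$ is bounded in $L^1_{\rm loc}$ in the new variables.

Let $\Gamma$ be the set where $F$ lies in a fixed small neighborhood of $SO(3)$. By (P2) and (P4), the integral of $1+|W_F|+|W_{FF}|$ over the complement of $\Gamma$ is locally $O(\ep^4)$. The functions $\ep^{-2}1_\Gamma\GE$ are bounded in $L^2_{\rm loc}$, and their weak limit is identified by Step 1. Therefore
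\[
\ep^{-2}1_\Gamma S\rightharpoonup S_*=-2tEe_z\otimes e_z+\Sigma_*,\qquad \Sigma_*=\Lz(\ee_*+\tfrac12K_*^TK_*)\in L^2(\Pi).
\]

\textbf{Step 3: first variation.} Let $\chi_h$ be a field (\ref{chi}) with profile $(\ee,w)$. Then $\sym(F^T\nabla\chi_h)\to\ee+\sym K_*^TK(w)$ strongly in $L^2$. Take $n=0$ and $\chi_h$ real, and divide the equilibrium equation by $\ep^2$. The complement of $\Gamma$ contributes $O(\ep)$. In the limit,
\[
\int_\Pi\{(S_*,\ee+K_*^TK(w))+2tE\ee_{zz}\}=0 .
\]
Varying $\mathbf b$ gives $\Sigma_*e_r=0$. Varying $p$ and $q$ shows that $\av{\Sigma_*}_{zz}$ and $\av{\Sigma_*}_{\theta z}$ are constant, and hence zero. The plane stress law now gives $\av{\Sigma_*}_{\theta\theta}=Ew_*$ and $\vartheta\av{s\Sigma_*}_{zz}=-Ew_*''$. Varying $w$, we find
\[
\int_0^\infty(w_*''w''-2tw_*'w'+w_*w)=0 .
\]
So $w_*$ is an $H^2$ solution of (\ref{ode}), and $w_*''(0)=0$ at a hinged end. If $t<1$, then $w_*=w_0$. If $t\ge1$, the characteristic roots are purely imaginary, so $w_*=0$ and $\gamma=0$. In that case we set $w_0=0$ in the definitions of $J_{t,k}$ and $\mathfrak J$.

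\textbf{Step 4: second variation.} Take $k>0$ and $n=[k/\ep]$. The complement of $\Gamma$ contributes $O(\ep^2)$ in the new variables. On $\Gamma$ we have $\hat W''(\GE)\to\Lz$ boundedly in measure. The matrix $\ep^2\nabla\chi_h^*\nabla\chi_h$ does not depend on $\theta$ and converges uniformly. Thus (\ref{obj}) and Steps 2 and 3 give
\begin{equation}\label{limit}
\frac{\delta^2\CE(y_h)[\re\chi_h]+\delta^2\CE(y_h)[\im\chi_h]}{2\pi\ep}\to\mathfrak J(\ee,w).
\end{equation}
If the $y_h$ are weak local minimizers, then $\mathfrak J\ge0$, and by density $J_{t,k}\ge0$ on $X$.

Suppose instead that (\ref{barrier}) holds. The fields $\re\chi_h$ and $\im\chi_h$ are rotations of one another. Hence, for $\chi$ equal to either of them, the number $\tau=R_h/\|e(\chi)\|$ is the same, and $\tau=o(\ep^2)$. Applying (\ref{barrier}) to $\pm\tau\chi$, we get
\[
2c\|e(\chi)\|^2\le\int_{-1}^1(1-|\sigma|)\,\delta^2\CE(y_h+\sigma\tau\chi)[\chi]\,d\sigma .
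\]
The shift by $\sigma\tau\chi$ changes $\ep^{-2}1_\Gamma S$ and $\sym(F^T\nabla\chi)$ by $o(1)$ in $L^2$. By (P4) it changes $1+W$ by a bounded factor. It therefore does not affect (\ref{limit}), and we obtain $\mathfrak J(\ee,w)\ge2c\int_\Pi|\ee|^2$. By density, $J_{t,k}\ge c'\int_0^\infty|w''|^2$ on $X$ for some $c'>0$. For $t<1$ this implies subcriticality.

For $t\ge1$ we have $w_0=0$. The wave packets (\ref{packet}) below then give
\[
J_{t,1/2}=2(1-t)\int_0^\infty|w'|^2+O(l^{-3}),
\]
while $\int_0^\infty|w'|^2$ and $\int_0^\infty|w''|^2$ have order $l$. As $l\to\infty$, this excludes (\ref{barrier}) for $t\ge1$, and weak minimality for $t>1$. Theorem~\ref{th:main} is proved.

\section{The factor $\rho$}\label{sec:rho}
In this section integrals and norms are over $(0,\infty)$, and $\delta=1-t$. The solution of (\ref{ode}) is $w_0=\re(\mu e^{\kappa\zeta})$, where
\[
\kappa=-\kappa_1+i\kappa_2,\qquad\kappa_1=\sqrt{\delta/2},\qquad\kappa_2=\sqrt{1-\delta/2},
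\]
and
\begin{equation}\label{mu}
\mu=-2t\gamma\Big(1-\frac{i\kappa_1}{\kappa_2}\Big)\ \text{(clamped)},\qquad
\mu=-2t\gamma\Big(1+\frac{it}{\sqrt{1-t^2}}\Big)\ \text{(hinged)}.
\end{equation}

\subsection{Completing the square}
We take $p+w_0w'$ and $q+ikw_0w$ as the new unknowns $p$ and $q$. This preserves $X$, and now $m=m^0-w_0D^2w$. For $f\in H^2\cap H_0^1$ let $T^f$ be the symmetric matrix with
\[
T^f_{\theta\theta}=-f'',\qquad T^f_{\theta z}=ikf',\qquad T^f_{zz}=k^2f .
\]
Integration by parts gives
\begin{gather}
\int(m^0,\overline{T^f})=\int w'\bar f',\qquad\int\Q^{-1}[T^w,T^f]=\int\Delta w\,\Delta\bar f,\label{dual}\\
\re\int w_0(D^2w,\overline{T^w})=k^2\int w_0''|w|^2.\notag
\end{gather}
Hence, for every real $\sigma$,
\begin{multline}\label{square}
J_{t,k}=\int\Q[m-\sigma\Q^{-1}T^w]+(1-\sigma^2)\|\Delta w\|^2+2(\sigma-t)\|w'\|^2\\
+\re\{\mu(1-2\sigma\kappa^2)I\},
\end{multline}
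where
\begin{equation}\label{I}
I=k^2\int e^{\kappa\zeta}|w|^2=-\frac1\kappa\int e^{\kappa\zeta}(u\bar v+v\bar u),\qquad u=k^2w,\quad v=w'.
\end{equation}
Since $|\kappa|=1$ and $\|u\|\le\|\Delta w\|$, we have $|I|\le2\|\Delta w\|\|w'\|$. Taking $\sigma=1-\delta/2$ in (\ref{square}) gives
\[
J_{t,k}\ge\tfrac34\delta\|\Delta w\|^2+\delta\|w'\|^2-6|\mu|\|\Delta w\|\|w'\| .
\]
When $w=0$, the form $J_{t,k}$ is positive definite in $(p,q)$. Therefore
\begin{equation}\label{crude}
t\text{ is subcritical if }|\mu|\le\delta/4 .
\end{equation}
In particular $\rho>0$, $\rho(0)=1$, and $\rho\to1$ as $\gamma\to0$.

\subsection{The sharp threshold}
\begin{lemma}\label{lem:thr}
For each $\eta>0$ and all sufficiently small $\delta$, the following hold uniformly in $\mu$.
\begin{itemize}
\item[(a)] If $|\mu|\ge(\frac43+\eta)\delta$, then $J_{t,1/2}$ takes a negative value.
\item[(b)] If $|\mu|\le(\frac43-\eta)\delta$, then $t$ is subcritical.
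\end{itemize}
\end{lemma}
\begin{proof}
We use (\ref{square}) with $\sigma=1$. Denote its first term by $\mathfrak r^2$ and put $\hat\mu=\mu(1-2\kappa^2)$, so that
\begin{equation}\label{sq1}
J_{t,k}=\mathfrak r^2+2\delta\|w'\|^2+\re(\hat\mu I).
\end{equation}

(a) Following Koiter \cite{Ko}, we use a mode of twice the wavelength of $w_0$. Let $k=\frac12$, let $g\in C_c^\infty(0,1)$ be real with $\|g\|=1$, and put
\begin{equation}\label{packet}
w=g\Big(\frac{\zeta-\zeta_0}{l}\Big)\cos\frac{\zeta-\zeta_1}2 .
\end{equation}
Define $q$ and $p$ by $ikq+w=-w''-\nu k^2w$ and $ikp+q'=2(1+\nu)ikw'$. The only nonzero entry of $m^0-\Q^{-1}T^w$ is then the $zz$ entry. It equals
\[
-k^{-2}(\Delta^2w+w'')=-4(\partial_\zeta^2+\tfrac14)^2w=O(l^{-2}).
\]
Take $l=\delta^{-1/3}$, and choose $\zeta_0\ge0$ with $|\mu|e^{-\kappa_1\zeta_0}=(\frac43+\eta)\delta$. Since $|\kappa-i|l\to0$, we can choose $\zeta_1$ so that on the support of $w$
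\[
\re(\hat\mu e^{\kappa\zeta})=-(4+3\eta)\delta\cos(\zeta-\zeta_1)+o(\delta).
\]
Also $w_0=O(\delta)$ there, so $\mathfrak r^2\le Cl(l^{-4}+\delta^2)=o(l\delta)$. Consequently,
\[
J_{t,1/2}=l\delta\Big(\frac14-\frac{4+3\eta}{16}+o(1)\Big)<0 .
\]

(b) Consider any sequence with $\delta\to0$, $|\mu|\le C\delta$, $\|w'\|=1$ and $J_{t,k}\le0$, where $k>0$ may vary. We will prove that along a subsequence
\begin{equation}\label{key}
|I|\le\frac12-\frac14\int(1-e^{-\kappa_1\zeta})|w'|^2+o(1).
\end{equation}
Since (\ref{sq1}) implies $2\delta\le3|\mu||I|$, this will prove (b).

Formula (\ref{square}) with $\sigma=0$ shows that $\|\Delta w\|\le C$. Then (\ref{sq1}) gives $\mathfrak r\le C\sqrt\delta$, and so $\|m^0-\Q^{-1}T^w\|\le C\sqrt\delta$. Extend $w$ as an odd function, with Fourier transform $\hat w(\xi)$. Testing with $T^f$ and using (\ref{dual}), we bound the $L^2$ norm of $((k^2+\xi^2)^2-\xi^2)\hat w/(k^2+\xi^2)$ by $C\sqrt\delta$. Hence
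\[
\|(k^2+\xi^2-|\xi|)\hat w\|_{L^2(\mathbb R)}\le C\sqrt\delta .
\]
Let $\varsigma\to0$ with $\sqrt\delta=o(\varsigma)$, and let $\Lambda=\{\xi:|k^2+\xi^2-|\xi||\le\varsigma|\xi|\}$. Removing the part of $\hat w$ outside $\Lambda$ changes $u$ and $v$ by $O(\sqrt\delta/\varsigma)$ in $L^2$. By (\ref{I}) we may therefore assume that $\hat w$ is supported in $\Lambda$, with $\|v\|=1+o(1)$.

\textbf{Case 1.} $k^2=O(\sqrt\delta)$. The part of $u$ with frequencies $|\xi|\ge\frac12$ has norm $O(k^2)$. The other frequencies in $\Lambda$ satisfy $|\xi|=k^2(1+o(1))$, and fill a set of measure $o(\sqrt\delta)$. The corresponding part of $u$ is therefore $o(\delta^{1/4})$ in $L^\infty$. Thus $\|e^{\kappa\zeta}u\|\to0$ and $I\to0$, which gives (\ref{key}).

\textbf{Case 2.} $k^2/\sqrt\delta\to\infty$. We choose $\varsigma=o(k^2)$. The set $\Lambda$ is nonempty, so $k$ is bounded. Solving the quadratic inequalities gives $|\Lambda|\le C\varsigma$ if $k\le\frac14$, and $|\Lambda|\le C\sqrt\varsigma$ in general. So $|\Lambda|=o(k^2)$. The positive half of $\Lambda$ has diameter $\sqrt{(1+\varsigma)^2-4k^2}\le1-k^2$.

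In (\ref{I}), a frequency $\xi$ of the first factor and a frequency $\xi'$ of the conjugated factor interact through the kernel $(\kappa+i(\xi-\xi'))^{-1}$. Unless $\xi<0<\xi'$, we have $\kappa_2+\xi-\xi'\ge k^2/2$. All such pairs together contribute $O(|\Lambda|/k^2)=o(1)$.

Let $u_\pm$ and $v_\pm$ be the positive and negative frequency parts. By the definition of $\Lambda$, we have $u_\pm=v_\pm'\mp iv_\pm+O(\varsigma)$ in $L^2$. Hence
\[
-\kappa I=\int e^{\kappa\zeta}\{(v_-\bar v_+)'+2iv_-\bar v_+\}+o(1)=(2i-\kappa)\int e^{\kappa\zeta}v_-\bar v_++o(1),
\]
because $|v_\pm(0)|^2\le C|\Lambda|$. As $|2i-\kappa|\to1$,
\[
|I|\le\frac12\int e^{-\kappa_1\zeta}(|v_+|^2+|v_-|^2)+o(1).
\]
The function $v$ is even, so $\|v_+\|^2+\|v_-\|^2=\|v\|^2$. Together with $|v|^2\le2(|v_+|^2+|v_-|^2)$, this gives (\ref{key}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rho}]
By (\ref{mu}), $|\mu|=2t|\gamma|/\kappa_2$ for a clamped end and $|\mu|=2t|\gamma|/\sqrt{1-t^2}$ for a hinged end. If $\gamma\ne0$, then $|\mu|/\delta$ increases with $t$ and tends to infinity as $t\to1$. Lemma~\ref{lem:thr}(a) shows that $J_{t,1/2}$ takes negative values for $t$ near 1, so $\rho<1$.

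As $\gamma\to0$, (\ref{crude}) and Lemma~\ref{lem:thr} show that $\delta\to0$ and $|\mu|/\delta\to\frac43$ at $t=\rho$. This reads $2|\gamma|\sim\frac43\delta$ in the clamped case and $2|\gamma|/\sqrt{2\delta}\sim\frac43\delta$ in the hinged case. These are the asserted asymptotics.

For the last assertion it is enough to show that $\partial_tJ_{t,k}<0$ at every nonzero null vector of $J_{t,k}$, when $\gamma$ is small and $t$ is close to $\rho$. Indeed, every such $t$ that is not subcritical is then a limit of values for which some $J_{t,k}$ takes a negative value.

Consider a sequence of null vectors with $\|w'\|=1$, $\delta\to0$ and $|\mu|/\delta\to\frac43$. Then $|I|\ge\frac12-o(1)$, so (\ref{key}) gives $\int(1-e^{-\kappa_1\zeta})|w'|^2\to0$. We differentiate (\ref{sq1}) with $(p,q,w)$ fixed. We have $\partial_t\kappa=O(\delta^{-1/2})$. By (\ref{mu}), $\delta\,\partial_t\hat\mu/\hat\mu\to\iota$, where $\iota=0$ for a clamped end and $\iota=\frac12$ for a hinged end. Thus $|\partial_tw_0|\le C$, and $\partial_t\mathfrak r^2=O(\mathfrak r)=o(1)$. An integration by parts gives
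\[
|\hat\mu\,\partial_tI|\le C\kappa_1k^2\Big|\int\zeta e^{\kappa\zeta}|w|^2\Big|\le C\|\kappa_1(1+\zeta)e^{-\kappa_1\zeta}w'\|\to0,
\]
since $x^2e^{-2x}\le1-e^{-x}$ for $x\ge0$. Finally, $\re(\hat\mu I)\le0$ by (\ref{sq1}). Therefore
\[
\partial_tJ_{t,k}=-2+\frac{\iota}{\delta}\re(\hat\mu I)+o(1)\le-2+o(1).\qedhere
\]
\end{proof}

\section{Discussion}\label{sec:disc}
For a perfect shell with ends of fixed size and $\nu\ne0$, formula (\ref{classical}) is wrong at leading order. The mechanism is visible in (\ref{mu}). As the load approaches the classical value, the boundary layer spreads into the shell without losing amplitude. It then acts like the periodic axisymmetric imperfection studied by Koiter \cite{Ko}. At a hinged end the amplitude also grows like $\delta^{-1/2}$, which accounts for the exponent $2/3$.

It was suggested in \cite{GH1} that a hoop stress of the order of the load would lower the buckling load to order $h^{3/2}$. Such a stress is present here, but only in layers of width $\sqrt h$ next to the supports. Since $\rho>0$, it changes the coefficient and not the exponent.

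We close with the limits of these results. For $\gamma$ that is not small, we have not excluded that the forms $J_{t,k}$ degenerate at $t=\rho$ without becoming indefinite immediately afterwards. In that event the shell would lose the uniform stability (\ref{barrier}) at $\rho\lc$, while part (iii) of Theorem~\ref{th:main} would apply only from a larger load, still below $\lc$. We have no closed formula for $\rho$, and do not claim that its asymptotics are numerically accurate at $\gamma=0.3$. We also do not assert that the minimizers $y_h$ are unique, exactly axisymmetric, or regular at the edges.

\appendix
\section{Proof of Lemma~\ref{lem:corner}}\label{app}
\textbf{Step 1: existence and decay.} Let $U^0=(f(s)\sigma(Z),0)$, where $\sigma$ is a cut-off function equal to 1 near 0, and let $\mathbf f=\Lz e(U^0)$. Let $V$ minimize
\[
\mathcal I(V)=\int_\Pi\{\tfrac12\Lz[e(V)]+(\mathbf f,e(V))\}
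\]
among plane fields with $e(V)\in L^2(\Pi)$, subject to $V=0$ (clamped) or $V_r=0$ (hinged) at $Z=0$. Then $\tilde U=U^0+V$ satisfies the identity in (a).

The decay is a form of Saint-Venant's principle \cite{To}. For $T\ge1$, compare $\tilde U$ with a field that equals $\tilde U$ for $Z<T$ and a rigid motion for $Z>T+1$. By Korn's inequality, the energy of $\tilde U$ in $\{Z>T\}$ is at most $C$ times its energy in $\{T<Z<T+1\}$. It therefore decays exponentially. By Korn's inequality on unit cells, $\tilde U$ converges exponentially to a rigid motion. Let $U$ be $\tilde U$ minus this motion. Then (a) and (b) hold. Property (c) follows from local regularity for the Lam\'e system up to a flat traction-free boundary.

\textbf{Step 2: $\nabla U\in L^3$.} We use translations, as in \cite{Sa}. For $0<\tau<1$ let $V_\tau(s,Z)=V(s,Z-\tau)$. In the clamped case extend $V$ by zero. Then $V_\tau$ is a competitor, and
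\[
\frac12\int\Lz[e(V_\tau-V)]=\mathcal I(V_\tau)-\mathcal I(V)=\int_\Pi(\mathbf f(s,Z+\tau)-\mathbf f(s,Z),e(V))\le C\tau ,
\]
where the first integral is over the whole strip. In the hinged case extend $V_r$ as an odd and $V_z$ as an even function. The extension solves the problem on the whole strip with the reflected $\mathbf f$, which is piecewise smooth and has compact support. So again $\|e(V_\tau-V)\|_{L^2}^2\le C\|\mathbf f_\tau-\mathbf f\|_{L^2}^2\le C\tau$.

In both cases Korn's second inequality gives $\|\nabla(V_\tau-V)\|^2_{L^2(|Z|<2)}\le C\tau$. Hence $Z\mapsto\|\nabla V(\cdot,Z)\|_{L^2(ds)}$ is locally in $H^{\varsigma}$ for all $\varsigma<\frac12$, and so is locally in $L^{10}$. Thus $\int_{0<Z<\tau}|\nabla U|^2\le C\tau^{4/5}$. The local regularity estimate at scale $Z$ now gives $|\nabla U|\le CZ^{-3/5}$ for $Z<1$. Therefore
\[
\int_{\tau<Z<2\tau}|\nabla U|^3\le C\tau^{1/5},
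\]
and we sum over dyadic $\tau$.

\textbf{Step 3: truncation.} By Steps 1 and 2, $\nabla V$ is in $L^3$ near $Z=0$ and is bounded for $Z\ge\frac12$. For large $M$ the set $\{\mathcal M|\nabla V|>M\}$ lies in $\{Z<1\}$ and has measure at most $CM^{-3}$. Truncating $V$ as in (T) preserves its boundary conditions. By H\"older's inequality, the truncation changes $\nabla V$ by at most $CM^{-1/2}$ in $L^2$. This proves (d). The construction of $U$ is linear in $f$, so the constants are uniform. \qed

\end{document}
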